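\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\calclayout
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}

\title{Pointwise inequalities for Sobolev functions on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

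\begin{document}

\begin{abstract}
We characterize the open sets $\Omega\subset\R^n$ for which the Sobolev space $W^{1,p}(\Omega)$, $1<p<\infty$, equals the Haj\l asz--Sobolev space $M^{1,p}(\Omega)$. Equality holds exactly when any two subsets of $\Omega$ can be separated by a distance $r$ by discarding a set of measure at most a constant times $r^p$ times their $p$-capacity in $\Omega$. No measure density, doubling or connectivity assumption is made.
\end{abstract}

\maketitle

\section{Introduction}

The pointwise description of Sobolev functions found by Haj\l asz \cite{H} is one of the foundations of analysis on metric spaces. For an open set $\Omega\subset\R^n$, a function $u\in L^p(\Omega)$ belongs to his space $M^{1,p}(\Omega)$ if there is $0\le g\in L^p(\Omega)$ with
\begin{equation}\label{eq:haj}
|u(x)-u(y)|\le |x-y|\,(g(x)+g(y))
\end{equation}
for all $x,y\in\Omega$ outside a null set. This is a Banach space with the norm $\|u\|_{L^p}+\inf_g\|g\|_{L^p}$. It embeds continuously into $W^{1,p}(\Omega)$, and the two spaces agree when $\Omega=\R^n$ and $p>1$. Eriksson-Bique, Koskela, Mal\'y and Zhu \cite{EKMZ} posed the following problem.
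\begin{center}
\textit{Describe the domains on which every Sobolev function satisfies \eqref{eq:haj}.}
\end{center}

For $p=1$ there are none \cite{KS}, and for $p=\infty$ the bounded ones are the quasiconvex domains \cite{HKT}. Let $1<p<\infty$. Among domains with the measure density property
\begin{equation}\label{eq:md}
|B(x,r)\cap\Omega|\ge c\,r^n,\qquad x\in\Omega,\ 0<r\le1,
\end{equation}
the two spaces agree precisely on the $W^{1,p}$-extension domains, by a theorem of Haj\l asz, Koskela and Tuominen \cite{HKT}. See \cite{S,KRZ} for geometric descriptions of bounded simply connected planar extension domains, and \cite{MM} for a criterion that combines \eqref{eq:md} with an inequality of Bourgain--Brezis--Mironescu type.

When \eqref{eq:md} fails there is no extension operator, and the known results concern special shapes. Romanov \cite{R} proved the equality for power cusps and large $p$. It was proved for all symmetric outward cusps and all $p>1$ in \cite{EKMZ}. Zhu \cite{Z} reduced cusps over a star-shaped base to the base, and suggested that a general characterization might be impossible.

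We solve the problem for all open sets. Write $\|v\|_{1,p}^p=\int_\Omega(|v|^p+|\nabla v|^p)\,dx$. For measurable sets $A_0,A_1\subset\Omega$, let
\begin{align*}
\Capa_p(A_0,A_1;\Omega)&=\inf\{\|v\|_{1,p}^p:\ v\in W^{1,p}(\Omega),\ v\le0\text{ a.e.\ on }A_0,\ v\ge1\text{ a.e.\ on }A_1\},\\
\sep_r(A_0,A_1)&=\inf\{|E|:\ \dist(A_0\setminus E,A_1\setminus E)\ge r\}.
\end{align*}
The first quantity is the condenser capacity. The second is the volume that has to be discarded in order to put the two sets at Euclidean distance at least $r$. Let $\cQ_k$ be the family of dyadic cubes of side length $2^{-k}$, and let $aQ$ be the open cube concentric with $Q$ and $a$ times as large.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$ be open and let $1<p<\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] $W^{1,p}(\Omega)=M^{1,p}(\Omega)$.
\item[(ii)] There is $K$ such that, for all measurable $A_0,A_1\subset\Omega$ and all $0<r\le1$,
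\[
\sep_r(A_0,A_1)\le K\,r^p\,\Capa_p(A_0,A_1;\Omega).
\]
\item[(iii)] There is $K'$ such that, for all $u\in W^{1,p}(\Omega)$ and all $k\ge0$,
\[
\sum_{Q\in\cQ_k}\ \inf_{c\in\R}\int_{3Q\cap\Omega}|u-c|^p\,dx\le K'\,2^{-kp}\,\|u\|_{1,p}^p.
\]
\end{enumerate}
Each of $K$, $K'$ and the norm of the inclusion $W^{1,p}(\Omega)\subset M^{1,p}(\Omega)$ can be bounded in terms of $n$, $p$ and any one of the others.
\end{theorem}

Condition (ii) is an isocapacitary inequality in the sense of Maz'ya \cite{Maz}. It tests one distance and one pair of sets at a time, whereas \eqref{eq:haj} asks for a single $g$ that serves all distances and all values of $u$. For bounded domains, the term $|v|^p$ may be omitted from the capacity; see Remark \ref{rem:hom}.

The usual route to \eqref{eq:haj} requires both a Poincar\'e inequality and a doubling measure. Theorem \ref{thm:main} shows that doubling can be dropped.

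\begin{corollary}\label{cor:PI}
Let $1<p<\infty$. Suppose that there are $C,a\ge1$ such that
\begin{equation}\label{eq:PI}
\inf_{c\in\R}\int_{B(x,r)\cap\Omega}|u-c|^p\,dy\le C r^p\int_{B(x,ar)\cap\Omega}|\nabla u|^p\,dy
\end{equation}
for all $x\in\Omega$, $0<r\le1$ and $u\in W^{1,p}(\Omega)$. Then $W^{1,p}(\Omega)=M^{1,p}(\Omega)$.
\end{corollary}

When $n\ge2$, condition \eqref{eq:PI} is not necessary for any $p$; see Remark \ref{rem:two}. The next consequence contains the result of \cite{EKMZ} for finite $p$, where the sections are concentric balls.

\begin{corollary}\label{cor:cusp}
Let $1<p<\infty$. Let $U_t\subset\R^{n-1}$, $0<t<2$, be open sets that increase with $t$ and satisfy $U_t=U_1$ for $t\ge1$. Assume that $\Omega=\{(t,x):0<t<2,\ x\in U_t\}$ is open. If the sets $U_t$ satisfy \textup{(iii)} with a common constant, and in particular if they are convex, then $W^{1,p}(\Omega)=M^{1,p}(\Omega)$.
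\end{corollary}

The substantial implication is from (ii) to (i), and its proof has two parts. In Section \ref{sec:bad} we show that, although Lebesgue measure on $\Omega$ need not be doubling, (ii) forces doubling and a weak Poincar\'e inequality outside a Carleson set of points and scales. The reason is that $\Omega$ usually resembles a uniform layer around an affine plane, whose dimension may vary from place to place. We detect this with the subadditive Dirichlet energies used in homogenization \cite{DM,AKM}. The conclusion is in the spirit of David and Semmes \cite{DS}, and of Azzam's theorem \cite{Az} on the uniform rectifiability of Ahlfors regular sets with a Poincar\'e inequality. In Section \ref{sec:proof} we sum over all scales. There we use, twice, the idea of Keith and Zhong \cite{KZ} of averaging $m$ truncations to gain a factor $m^{1-p}$.

\section{Definitions and Preliminaries}

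From now on $1<p<\infty$. We write
\[
\mu(S)=|S\cap\Omega|\quad\text{for }S\subset\R^n,\qquad r_k=2^{-k}\quad\text{for }k\in\Z.
\]
For each Sobolev function we fix a representative that is finite everywhere, and we regard its level sets as subsets of $\Omega$. Balls are open, $F^c=\R^n\setminus F$, and the distance to the empty set is infinite. Cut-off functions take values in $[0,1]$.

\emph{Until the proof of Theorem \ref{thm:main}, we assume that \textup{(ii)} holds with a constant $K\ge1$.} It then holds for all $r>0$, because $\sep_r(A_0,A_1)\le|A_1|\le\Capa_p(A_0,A_1;\Omega)$. Constants $C$ depend only on $n$, $p$ and $K$. Any further dependence is shown by subscripts, as in $C_m$.

We use (ii) only through the following lemma, which is an instance of Maz'ya's truncation method.

\begin{lemma}\label{lem:W}
Let $v\in W^{1,p}(\Omega)$ and $r,\delta>0$. There is $E\subset\Omega$ with $\mu(E)\le C(r/\delta)^p\|v\|_{1,p}^p$ such that $|v(x)-v(y)|<\delta$ whenever $x,y\in\Omega\setminus E$ and $|x-y|<r$.
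\end{lemma}

\begin{proof}
We may assume that $\delta=4$. For integers $i\ge1$ let $v_i^\pm=\min\{1,(\pm v-i)_+\}$. Then $\sum_{i,\pm}\|v_i^\pm\|_{1,p}^p\le\|v\|_{1,p}^p$. By (ii), removing a set of measure at most $2Kr^p\|v_i^\pm\|_{1,p}^p$ puts $\{v_i^\pm=0\}$ and $\{v_i^\pm=1\}$ at distance at least $r$. Let $E$ be the union of the removed sets. The claim follows because every closed interval of length $4$ contains an interval $\pm[i,i+1]$ with $i\ge1$.
\end{proof}

We record two elementary estimates. For a closed set $F\subset\R^n$ and an integer $s\ge1$,
\begin{equation}\label{eq:layer}
\sum_{k\in\Z}\mu(\{2^{-s}r_k<\dist(\cdot,F)\le2^sr_k\})\le2s\,\mu(F^c).
\end{equation}
For finitely many sets $S_i$, $i\in\Z$, comparison with the largest term gives
\begin{equation}\label{eq:geom}
\Big(\sum_i2^i\mathbf 1_{S_i}\Big)^p\le2^p\sum_i2^{ip}\mathbf 1_{S_i}.
\end{equation}

\begin{defn}
Measurable sets $\cB_k\subset\Omega$, $k\ge0$, form a \emph{Carleson sequence} if
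\[
\sum_{k\ge0}\mu(\{x\in\cB_k:\dist(x,F)>r_k\})\le C\mu(F^c)\qquad\text{for every closed }F\subset\R^n.
\]
\end{defn}

A \emph{grid cube} is a member of one of the $3^n$ shifted dyadic grids
\[
\{2^{-k}([0,1)^n+z+(-1)^k\omega):k\in\Z,\ z\in\Z^n\},\qquad\omega\in\{0,\tfrac13,\tfrac23\}^n.
\]
By the usual one-third trick, each ball $B(x,R)$ lies in a grid cube with side length in $(6R,12R]$. We fix such a cube $Q(x,R)$. With $c_n=12\sqrt n$ we have
\[
B(x,R)\subset Q(x,R)\subset B(x,c_nR).
\]
The family of the $2^{mn}$ descendants of a grid cube $Q$ of generation $m$ is denoted by $\ch_m(Q)$.

\section{Bad scales}\label{sec:bad}

The purpose of this section is to prove the following statement.

\begin{proposition}\label{prop:bad}
There are a Carleson sequence $(\cB_k)$ and constants $\kappa\ge1$ and $c_0>0$, depending only on $n,p,K$, with the following property. Let $k\ge0$, $x\in\Omega\setminus\cB_k$, $u\in W^{1,p}(\Omega)$ and $a<b$. If each of the sets $\{u\le a\}$ and $\{u\ge b\}$ meets $B(x,4\sqrt n\,r_k)$ in measure at least $\frac12\mu(B(x,r_k/4))$, then
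\[
\int_{B(x,\kappa r_k)}|\nabla u|^p\,d\mu\ge c_0\Big(\frac{b-a}{r_k}\Big)^p\mu(B(x,3\kappa r_k)).
\]
\end{proposition}

We first measure how well a cube conducts in each direction. For a grid cube $Q$ with $\mu(Q)>0$ and for $\xi\in\R^n$, set
\[
|\xi|_Q=\inf_\chi\Big(\frac1{\mu(Q)}\int_Q|\xi+\nabla\chi|^p\,d\mu\Big)^{1/p},
\]
where $\chi$ ranges over the Lipschitz functions on $\R^n$ that vanish outside $Q$. If $\mu(Q)=0$, set $|\xi|_Q=0$. This defines a seminorm with $|\xi|_Q\le|\xi|$. We may require that $|\chi|\le|\xi|\diam Q$, by truncating $\xi\cdot y+\chi(y)$ in $Q$ to the range of $\xi\cdot y$ on $\overline Q$.

Call $P\in\ch_m(Q)$ \emph{exceptional} if $\big||\xi|_P-|\xi|_Q\big|>|\xi|/m$ for some $\xi$. Let $e_m(Q)$ be the total $\mu$-measure of the exceptional cubes. We say that $Q$ is \emph{$m$-stable} if $e_m(Q)\le\mu(Q)/m$.

\begin{lemma}\label{lem:pack}
For every closed set $F$ and every $m\ge1$, we have $\sum e_m(Q)\le C_m\mu(F^c)$, where the sum is over all grid cubes $Q\subset F^c$.
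\end{lemma}

\begin{proof}
Fix a unit vector $\xi$ and write $a_Q=|\xi|_Q^p\in[0,1]$. Competitors for the cubes $P\in\ch_m(Q)$ add up to a competitor for $Q$. Hence $\mu(Q)a_Q\le\sum_P\mu(P)a_P$, and so
\[
\sum_{P\in\ch_m(Q)}\mu(P)(a_P-a_Q)^2\le\sum_{P\in\ch_m(Q)}\mu(P)a_P^2-\mu(Q)a_Q^2.
\]
When $Q$ ranges over a cube $Q_0$ and its descendants, the right-hand sides telescope, and their sum is at most $m\mu(Q_0)$.

Fix a finite $1/(4m)$-net in the unit sphere. If $P$ is exceptional, then $\big||\xi|_P-|\xi|_Q\big|\ge1/(2m)$ for some $\xi$ in the net, and for this $\xi$ we have $|a_P-a_Q|\ge(2m)^{-p}$. Thus the sum of $e_m(Q)$ over $Q_0$ and its descendants is at most $C_m\mu(Q_0)$. In each grid, apply this to the maximal cubes $Q_0\subset F^c$ of side length at most $2^j$, and let $j\to\infty$.
\end{proof}

\begin{lemma}\label{lem:corr}
Let $Q$ be a grid cube, $m\ge1$ and $h=2^{-m}\diam Q$. Let $\psi\in C^2(\R^n)$ satisfy $|\nabla\psi|\le a$ and $|\nabla^2\psi|\le b$, where $a,b>0$. Let $Z$ be the union of the cubes in $\ch_m(Q)$ that meet $\supp\psi$. Then there is a Lipschitz function $\chi$, vanishing outside $Z$, with $|\chi|\le ah$ and
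\[
\int_Q|\nabla(\psi+\chi)|^p\,d\mu\le\int_Z\Big(|\nabla\psi|_Q+\frac{2a}m+bh\Big)^p d\mu+a^pe_m(Q).
\]
\end{lemma}

\begin{proof}
Let $P\in\ch_m(Q)$ be a non-exceptional cube with $P\subset Z$ and $\mu(P)>0$. Let $\xi$ be a value of $\nabla\psi$ on $\overline P$ for which $|\xi|_Q$ is least. Since $|\xi|_P\le|\xi|_Q+a/m$, there is a competitor $\chi_P$ for $P$ with $|\chi_P|\le ah$ and
\[
\Big(\frac1{\mu(P)}\int_P|\xi+\nabla\chi_P|^p\,d\mu\Big)^{1/p}\le|\xi|_Q+\frac{2a}m.
\]
Also $|\nabla\psi-\xi|\le bh$ on $P$. By Minkowski's inequality, the sum $\chi$ of these functions $\chi_P$ is as required.
\end{proof}

We will argue by compactness. A \emph{blow-up sequence} consists of open sets $\Omega_j$ satisfying (ii) with the same $K$, points $x_j\in\Omega_j$, radii $R_j\le1$ and integers $m_j\to\infty$, such that $Q_j=Q(x_j,R_j)$ is $m_j$-stable with respect to $\Omega_j$. We always apply the map $y\mapsto(y-x_j)/R_j$ and keep the same names for the images. This changes neither the seminorms nor stability. It preserves (ii) for all $r>0$, because $R_j\le1$. Thus $B(0,1)\subset Q_j\subset B(0,c_n)$, and Lemmas \ref{lem:W} and \ref{lem:corr} apply with the measures
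\[
\nu_j(S)=\frac{|S\cap\Omega_j|}{|Q_j\cap\Omega_j|}.
\]
After passing to a subsequence, we assume that $|\cdot|_{Q_j}$ converges locally uniformly to a seminorm $|\cdot|_*$, and that $\nu_j$ converges weakly$^*$ in $B(0,1)$ to a measure $\nu$.

\begin{lemma}\label{lem:flat}
There is $\sigma=\sigma(n,p,K)\in(0,1/8)$ with the following property. For every blow-up sequence there are $c\ge0$ and an affine plane $L$ of dimension $d\in\{0,\dots,n\}$ such that $\nu=c\,\cH^d|_L$ in $B(0,\sigma)$, and $|\xi|_*=0$ for all $\xi$ orthogonal to $L$.
\end{lemma}

\begin{proof}
Let $\Phi=|\cdot|_*^p$, $V=\{\Phi=0\}$, $T=V^\perp$ and $d=\dim T$. Given $\xi\in\R^n$ and $\phi\in C_c^\infty(B(0,1))$, apply Lemma \ref{lem:corr} in $Q_j$ to $\psi(y)=\xi\cdot y+\phi(y)$. The function $\phi+\chi$ is a competitor for $|\xi|_{Q_j}$. By stability,
\[
|\xi|_{Q_j}^p\le\int_{Q_j}|\xi+\nabla\phi|_{Q_j}^p\,d\nu_j+o(1),
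\qquad\text{and hence}\qquad
\int\big(\Phi(\xi+\nabla\phi)-\Phi(\xi)\big)\,d\nu\ge0.
\]
Replace $\phi$ by $t\phi$ and let $t\to0$ from both sides. We find that $z=\int\nabla\phi\,d\nu$ is orthogonal to $\nabla\Phi(\xi)$ wherever the convex function $\Phi$ is differentiable. Thus $\Phi$ is constant in the direction $z$, and $z\in V$. In other words, the distributional derivatives of $\nu$ along $T$ vanish. Writing $B_T(s)$ and $B_V(s)$ for the balls about the origin in $T$ and $V$, we obtain
\[
\nu=\cH^d\times\tau\quad\text{on }B_T(1/2)\times B_V(1/2)
\]
for some measure $\tau$. It remains to show that $\supp\tau$ has at most one point in $B_V(\sigma)$ when $\sigma$ is small.

Suppose that it has two. Choose balls $S_1,S_2\subset B_V(\sigma)$ with disjoint closures, $\tau$-null boundaries and $0<\tau(S_1)\le\tau(S_2)$. Let $\psi_1\in C_c^\infty(B_T(1/2))$ be a cut-off function that equals $1$ on $B_T(1/4)$, with $|\nabla\psi_1|\le C$. Let $\psi_2\in C_c^\infty(B_V(1/2))$ be a cut-off function that equals $1$ on $S_1$ and $0$ on $S_2$, with $\tau(\supp\psi_2)\le2\tau(S_1)$. The product $\psi=\psi_1\psi_2$ satisfies $|\nabla\psi|_*\le C\psi_2$, because $|\cdot|_*$ vanishes on $V$. Lemma \ref{lem:corr} therefore gives Lipschitz functions $v_j$, vanishing outside $Q_j$ and converging uniformly to $\psi$, with
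\[
\limsup_{j\to\infty}\int(|v_j|^p+|\nabla v_j|^p)\,d\nu_j\le C\tau(S_1).
\]
Apply Lemma \ref{lem:W} to $v_j$ with $r=4\sigma$ and $\delta=1/2$. The resulting sets satisfy
\[
\limsup_{j\to\infty}\nu_j(E_j)\le C\sigma^p\tau(S_1).
\]
Choose finitely many disjoint open cubes $q\subset B_T(1/4)$, of diameter at most $\sigma$, that fill at least half of this ball. If $d=0$, take $q=\{0\}$. For large $j$ and each $q$, the set $E_j$ must contain $(q\times S_1)\cap\Omega_j$ or $(q\times S_2)\cap\Omega_j$. Hence $\liminf_j\nu_j(E_j)\ge\tau(S_1)/C$. The constants do not depend on $\sigma$, so this is a contradiction for small $\sigma$.
\end{proof}

Lemma \ref{lem:flat} says nothing about parts of $\Omega$ that are very thin compared with their neighbours, since these disappear in the limit. Such parts need an estimate that is linear in their measure. For parameters $\Gamma$ and $\theta$, define the set of \emph{light points} at radius $r$ by
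\[
\cL(r)=\{x\in\Omega:\ \mu(B(x,r))<\theta\,\mu(B(x,\Gamma r))\}.
\]

\begin{lemma}\label{lem:light}
There are $\Gamma=2^l$, with $l$ a positive integer, and $\theta\in(0,1)$, both depending only on $n,p,K$, such that $(\cL(r_k))_{k\ge0}$ is a Carleson sequence.
\end{lemma}

\begin{proof}
Let $\Gamma=2^l\ge400c_n/\sigma$ and $\theta<(2\Gamma)^{-n}$. They will be fixed at the end, and the constants $C$ do not depend on them. Given $r$, put $R=\Gamma^2r/(4c_n)$, so that $\Gamma r\le\sigma R/100$. Let
\[
\cL'(r)=\{x\in\cL(r):\ \mu(B(x,2\Gamma r))\ge\theta\,\mu(B(x,\Gamma^2r/2))\}.
\]

\emph{Step 1.} We claim that there is $m=m(n,p,K,\Gamma,\theta)$ with the following property. If $x\in\cL'(r)$, $R\le1$ and $Q=Q(x,R)$ is $m$-stable, then
\begin{equation}\label{eq:light}
\mu\big(\cL'(r)\cap B(x,\sigma R/4)\big)\le C\sum_{s}\Big(\frac sR\Big)^p\mu\big(\cL(s)\cap B(x,\sigma R)\big)+C_\Gamma\,e_m(Q),
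\end{equation}
where $s$ runs over $r/8,r/4,\dots,2\Gamma r$.

If there were no such $m$, the counterexamples would form a blow-up sequence. After rescaling, $x=0$, $R=1$, and $r=4c_n/\Gamma^2$ is independent of $j$. It suffices to prove \eqref{eq:light} for all large $j$, with constants that do not depend on the sequence. Let $c$ and $L$ be given by Lemma \ref{lem:flat}, and write $\cL_j,\cL_j'$ for the sets associated with $\Omega_j$.

Let $y$ be a subsequential limit of points $y_j\in\cL_j'(r)\cap B(0,\sigma/4)$. Since $B(y_j,\Gamma^2r/2)\supset Q_j$, we have
\[
\nu(\overline B(y,2\Gamma r))\ge\theta\qquad\text{and}\qquad\nu(B(y,r))\le\theta\,\nu(\overline B(y,\Gamma r)).
\]
The choice $y_j=0$ shows that $c>0$. The first inequality gives $\dist(y,L)\le2\Gamma r$. The second gives $\dist(y,L)>r/2$, since otherwise $(r/2)^d\le\theta(\Gamma r)^d$. Thus, for large $j$, the set $\cL_j'(r)\cap B(0,\sigma/4)$ is covered by the shells
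\[
S_t=\{y\in B(0,\sigma/4):\ t\le\dist(y,L)\le2t\},\qquad t=r/2,\,r,\,2r,\dots,2\Gamma r.
\]

Fix such a $t$, and let $S_t^*=\{y\in B(0,\sigma/2):t/2\le\dist(y,L)\le4t\}$. Each $z\in S_t^*$ satisfies $2s\le\dist(z,L)\le4s$ for some $s\in\{t/4,t/2,t\}$. Uniformly in $z$, the measure $\nu_j(B(z,s))$ tends to zero, while $\nu_j(B(z,5s))$ is bounded away from zero for large $j$. Therefore
\begin{equation}\label{eq:shell}
S_t^*\cap\Omega_j\subset\cL_j(t/4)\cup\cL_j(t/2)\cup\cL_j(t)\qquad\text{for large }j.
\end{equation}

Let $\psi(y)=\psi_1(y)\psi_2(\dist(y,L)/t)$. Here $\psi_1\in C_c^\infty(B(0,\sigma/2))$ and $\psi_2\in C_c^\infty((1/2,4))$ are fixed cut-off functions, equal to $1$ on $B(0,\sigma/4)$ and on $[1,2]$, respectively. Then $|\nabla\psi|\le C/t$. However, $|\nabla\psi|_*\le C$, because $|\cdot|_*$ vanishes on vectors orthogonal to $L$. For large $j$, Lemma \ref{lem:corr} gives a Lipschitz function $v_j$ that vanishes outside $S_t^*$, is at least $1/2$ on $S_t$, and satisfies
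\[
\int(|v_j|^p+|\nabla v_j|^p)\,d\nu_j\le C\nu_j(S_t^*)+Ct^{-p}\varepsilon_j,
\]
where $\varepsilon_j$ is the total $\nu_j$-measure of the exceptional cubes in $\ch_{m_j}(Q_j)$. Lemma \ref{lem:W}, with distance $3t$ and $\delta=1/2$, gives a set $E_j$ with
\[
\nu_j(E_j)\le Ct^p\nu_j(S_t^*)+C\varepsilon_j.
\]
Either $E_j\supset S_t\cap\Omega_j$, or there is $y\in(S_t\cap\Omega_j)\setminus E_j$. In the second case $E_j\supset B(y',t/2)\cap\Omega_j$, where $y'$ is the projection of $y$ onto $L$. For large $j$, the $\nu_j$-measure of this ball is bounded away from zero uniformly in $y$, whereas $\nu_j(S_t)\to0$. In both cases $\nu_j(S_t)\le\nu_j(E_j)$ for large $j$. Summing over $t$ and using \eqref{eq:shell}, we obtain \eqref{eq:light}.

\emph{Step 2.} Fix a closed set $F$ with $\mu(F^c)<\infty$ and an integer $J\ge0$. Put
\[
X_k=\mu(\{x\in\cL(r_k):\dist(x,F)>r_k\})\le\mu(F^c),\qquad X=\sum_{k=0}^JX_k<\infty.
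\]
By \eqref{eq:layer}, at a total cost of $C_\Gamma\mu(F^c)$ we may restrict attention to radii $r=r_k$ with $R\le1$, and to points $x\in\cL(r)$ with $\dist(x,F)>\Gamma^2r$.

First consider those of these points that are not in $\cL'(r)$. For such an $x$ and for $z\in B(x,\Gamma r)\cap\Omega$,
\[
\mu(B(z,\Gamma r))\le\mu(B(x,2\Gamma r))<\theta\mu(B(x,\Gamma^2r/2))\le\theta\mu(B(z,\Gamma^2r)).
\]
Thus $z\in\cL(\Gamma r)$, and also $\dist(z,F)>\Gamma r$. Take a maximal $r$-separated set of such points $x$. The balls $B(x,r)$ cover all the points under consideration, they satisfy $\mu(B(x,r))<\theta\mu(B(x,\Gamma r))$, and the balls $B(x,\Gamma r)$ have overlap at most $C\Gamma^n$. Hence these points have measure at most $C\Gamma^n\theta X_{k-l}$.

Next take a maximal $\sigma R/4$-separated set among the points that are in $\cL'(r)$. For its members $x$, the balls $B(x,\sigma R)$ have bounded overlap and lie at distance more than $2\Gamma r$ from $F$. The cubes $Q=Q(x,R)$ lie in $F^c$, and each cube occurs for at most $C$ pairs $(x,k)$. If $Q$ is $m$-stable we use \eqref{eq:light}. Otherwise we use $\mu(B(x,\sigma R/4))\le\mu(Q)\le m\,e_m(Q)$.

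Now sum over $k$, apply Lemma \ref{lem:pack}, and note that $\sum_s(s/R)^p\le C\Gamma^{-p}$. At most $C_\Gamma$ of the terms $X_i$ that appear have $i\notin[0,J]$. We arrive at
\[
X\le C(\Gamma^n\theta+\Gamma^{-p})X+C_{\Gamma,\theta}\,\mu(F^c).
\]
Choose $\Gamma$ large and then $\theta$ small, absorb the first term, and let $J\to\infty$.
\end{proof}

The last lemma of this section says that the middle of a stable cube cannot be cut cheaply into two large parts.

\begin{lemma}\label{lem:conn}
For every $\gamma>0$ there is $m=m(n,p,K,\gamma)$ with the following property. Let $x\in\Omega$ and $R\le1$, and suppose that $Q=Q(x,R)$ is $m$-stable. Let $u\in W^{1,p}(\Omega)$ and $a<b$. If each of $\{u\le a\}$ and $\{u\ge b\}$ meets $B(x,\sigma R/4)$ in measure at least $\gamma\mu(Q)$, then
\[
\int_Q|\nabla u|^p\,d\mu\ge\frac1m\Big(\frac{b-a}R\Big)^p\mu(Q).
\]
\end{lemma}

\begin{proof}
Otherwise we obtain a blow-up sequence, together with functions $u_j$ and levels $a_j,b_j$. We normalize them so that $b_j-a_j=1$ and $\int_{Q_j}|\nabla u_j|^p\,d\nu_j\le1/m_j$. Divide $[a_j,b_j]$ into $l_j=\lfloor m_j^{1/p}\rfloor$ equal intervals. For one of them, with left endpoint $a_j'$, the function $v_j=\min\{1,l_j(u_j-a_j')_+\}$ satisfies
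\[
\nu_j(Q_j\cap\{0<v_j<1\})\le1/l_j\to0,\qquad\int_{Q_j}|\nabla v_j|^p\,d\nu_j\le1.
\]
Along a subsequence, $v_j\nu_j\to f\nu$ weakly$^*$ in $B(0,1)$, where $0\le f\le1$. On $B=B(0,\sigma/2)$ we have
\begin{equation}\label{eq:both}
\int_Bf\,d\nu\ge\gamma\qquad\text{and}\qquad\int_B(1-f)\,d\nu\ge\gamma.
\end{equation}

Let $0<\rho<\sigma/4$, and fix a cut-off function $\psi\in C_c^\infty(B(0,1))$ that equals $1$ on $B(0,1/2)$. Apply Lemma \ref{lem:W} to $\psi v_j$ with $r=\rho$ and $\delta=1$, and add $B\cap\{0<v_j<1\}$ to the resulting set. This gives $E_j$ with $\nu_j(E_j)\le C\rho^p+o(1)$. Let $\Delta_\rho=\{(y,z)\in B\times B:|y-z|<\rho\}$. On $\Delta_\rho$, the product $v_j(y)(1-v_j(z))$ vanishes unless $y$ or $z$ lies in $E_j$. Passing to the limit and using Lemma \ref{lem:flat}, we get
\begin{equation}\label{eq:rho}
\iint_{\Delta_\rho}f(y)(1-f(z))\,d\nu(y)\,d\nu(z)\le C\rho^p\sup_{y\in\overline B}\nu(\overline B(y,\rho))=O(\rho^{p+d}).
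\end{equation}
Note that $|f(y)-f(z)|\le f(y)(1-f(z))+f(z)(1-f(y))$. Hence, if $d\ge1$, the mollification of $f$ in $L$ at scale $\rho$ has a gradient of size $O(\rho^{p-1})$ in $L^1_{\rm loc}(L\cap B)$. Since $p>1$, the function $f$ is a.e.\ constant on $L\cap B$. This is trivially true if $d=0$. Letting $\rho\to0$ in \eqref{eq:rho} shows that the constant is $0$ or $1$, which contradicts \eqref{eq:both}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bad}]
Let $R_k=16\sqrt n\,r_k/\sigma$ and $\kappa=16\sqrt n\,c_n/\sigma$, so that $Q(x,R_k)\subset B(x,\kappa r_k)$. Take $\Gamma$ and $\theta$ from Lemma \ref{lem:light}. Fix an integer $I$ with $\Gamma^I\ge12\kappa$, and let $m$ be given by Lemma \ref{lem:conn} for $\gamma=\theta^I/2$.

If $R_k>1$, put $\cB_k=\Omega$. Otherwise let $\cB_k$ be the union of the sets $\cL(\Gamma^ir_k/4)$, $0\le i<I$, and of the sets $Q\cap\Omega$, where $Q$ ranges over the cubes of the form $Q(x,R_k)$ that are not $m$-stable. Such a cube satisfies $\mu(Q)\le m\,e_m(Q)$, and it lies in $F^c$ if it contains a point at distance more than $2\kappa r_k$ from $F$. Moreover, any single index $k$ contributes at most $\mu(F^c)$ to a Carleson sum. Hence $(\cB_k)$ is a Carleson sequence, by Lemmas \ref{lem:pack} and \ref{lem:light} and by \eqref{eq:layer}.

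If $x\in\Omega\setminus\cB_k$, then $Q=Q(x,R_k)$ is $m$-stable and
\[
\mu(Q)\ge\mu(B(x,r_k/4))\ge2\gamma\mu(B(x,3\kappa r_k))\ge2\gamma\mu(Q).
\]
The conclusion now follows from Lemma \ref{lem:conn}.
\end{proof}

\section{Proof of the Main theorem}\label{sec:proof}

Here is the plan. At any one scale, Lemma \ref{lem:W} bounds the measure of the set where $u$ has slope greater than $\lambda$. We add these measures over many scales, leaving out points that lie deep inside the set where the maximal function of $|\nabla u|^p$ is large. We then bound the sum by a small multiple of itself plus a constant. This yields a weak type version of \eqref{eq:haj}, which we finally improve to strong type.

Fix $u\in W^{1,p}(\Omega)$ with $\|u\|_{1,p}=1$. For a dyadic cube $Q$, let $c_Q$ be a median of $u$ on $4Q\cap\Omega$. Thus each of $\{u\le c_Q\}$ and $\{u\ge c_Q\}$ carries at least half of $\mu(4Q)$. If $4Q\cap\Omega=\emptyset$, let $c_Q=0$. For $x\in\Omega$ and $k\in\Z$ put
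\[
H_k(x)=\max\{|u(x)-c_Q|:\ Q\in\cQ_k,\ x\in3Q\}.
\]
If $|u(x)-u(y)|\le\delta$ for all $x,y\in(4Q\cap\Omega)\setminus E$, then
\begin{equation}\label{eq:median}
\mu(4Q\cap\{|u-c_Q|>\delta\})\le2\mu(4Q\cap E).
\end{equation}
Indeed, $E$ contains $4Q\cap\{u>c_Q+\delta\}$ or $4Q\cap\{u\le c_Q\}$, and the second set has at least the measure of the first. The same applies to $-u$. Together with Lemma \ref{lem:W}, this gives
\begin{equation}\label{eq:single}
\mu(\{H_k>\lambda r_k\})\le C\lambda^{-p},\qquad k\in\Z,\ \lambda>0.
\end{equation}

Let $\eta=c_0^{1/p}/8$, with $c_0$ from Proposition \ref{prop:bad}, and define
\[
G_\lambda=\Big\{z\in\R^n:\ \int_{B(z,\rho)}|\nabla u|^p\,d\mu\le(\eta\lambda)^p\mu(B(z,\rho))\ \text{ for all }\rho>0\Big\}.
\]
These sets are closed and increase with $\lambda$. The centered maximal operator of any Radon measure on $\R^n$ is of weak type $(1,1)$, with a constant depending only on $n$ \cite[Theorem 2.19]{Mat}. Hence $\mu(G_\lambda^c)\le C\lambda^{-p}$.

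Fix an integer $J\ge0$. For integers $s\ge0$ let
\[
S_k(\lambda,s)=\{x\in\Omega:\ H_k(x)>\lambda r_k,\ \dist(x,G_\lambda)\le2^sr_k\},
\]
and set
\[
\Sigma=\sup_{\lambda>0}\ \lambda^p\sum_{k=0}^J\mu(S_k(\lambda,0)).
\]
By \eqref{eq:single}, $\Sigma$ is finite. We will bound it independently of $J$. From \eqref{eq:layer} and \eqref{eq:single} we get
\begin{equation}\label{eq:shift}
\lambda^p\sum_{k=-s}^{J+s}\mu(S_k(\lambda,s))\le\Sigma+C_s\qquad\text{for all }\lambda>0.
\end{equation}

Let $m$ and $N$ be large integers, to be chosen later, and write $\lambda'=2^{-2m-4}\lambda$. Given $\lambda$, we say that $z\in\R^n$ has a \emph{jump at scale $j$} if there are $P,P'\in\cQ_j\cup\cQ_{j+1}$ with
\[
z\in3P\cap3P'\qquad\text{and}\qquad|c_P-c_{P'}|>2\lambda'r_j.
\]
The jump is \emph{central} if the cubes can be chosen with $z\in2P\cap2P'$. Let $F_\lambda$ be the set of points of $G_{\lambda'}$ that have jumps at no more than $N$ scales $j\in[-2m,J+2m]$. The sets $F_\lambda$ are closed and increase with $\lambda$. A point of $\Omega\cap G_{\lambda'}$ with a jump at scale $j$ belongs to $S_j(\lambda',0)\cup S_{j+1}(\lambda',0)$. Chebyshev's inequality and \eqref{eq:shift} therefore give
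\begin{equation}\label{eq:F}
\lambda^p\mu(F_\lambda^c)\le C_m\Big(1+\frac\Sigma N\Big).
\end{equation}

Points far from such a set are handled by Proposition \ref{prop:bad}.

\begin{lemma}\label{lem:far}
For every closed set $F$ and every $\lambda>0$,
\[
\lambda^p\sum_{k=0}^J\mu(\{x\in S_k(\lambda,0):\dist(x,F)>r_k\})\le C2^{-mp}\Sigma+C_m+Cm\lambda^p\mu(F^c).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:layer}, the points $x\in S_k(\lambda,0)$ with $\dist(x,G_\lambda)>r_{k+m}$ contribute at most $C_m$. Among the others, those with $H_{k+m}(x)>\lambda r_k/2$ belong to $S_{k+m}(2^{m-1}\lambda,0)$. By \eqref{eq:shift}, they contribute at most $C2^{-mp}\Sigma+C_m$. Since $(\cB_j)$ is a Carleson sequence, it suffices to show that each remaining $x\in S_k(\lambda,0)$ lies in $\cB_j$ for some $k\le j<k+m$.

Choose $P_k\in\cQ_k$ realizing $H_k(x)$. For $k<j\le k+m$, let $P_j\in\cQ_j$ contain $x$. Then $|c_{P_k}-c_{P_{k+m}}|>\lambda r_k/2$, so $|c_{P_j}-c_{P_{j+1}}|>\lambda r_j/4$ for some $k\le j<k+m$. Both $4P_j$ and $4P_{j+1}$ contain $B(x,r_j/4)$ and lie in $B(x,4\sqrt n\,r_j)$. Pick $z\in G_\lambda$ with $|z-x|\le r_j$. If $x\notin\cB_j$, then Proposition \ref{prop:bad}, with the two medians as levels, gives
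\[
c_0(\lambda/4)^p\mu(B(x,3\kappa r_j))\le\int_{B(z,2\kappa r_j)}|\nabla u|^p\,d\mu\le(\eta\lambda)^p\mu(B(x,3\kappa r_j)).
\]
This contradicts the choice of $\eta$.
\end{proof}

We turn to the main estimate, which concerns points near $F_\lambda$. Put $\Lambda=5\sqrt n$.

\begin{lemma}\label{lem:near}
Let $m$ be large enough, depending on $n$. For every $\lambda>0$ there are sets $E_k(\lambda)\subset\Omega$, $0\le k\le J$, with
\[
\lambda^p\sum_{k=0}^J\mu(E_k(\lambda))\le\Big(Cm^{1-p}+\frac{C_m}N\Big)\Sigma+C_{m,N},
\]
such that no pair $x,y\in\Omega\setminus E_k(\lambda)$ satisfies
\begin{equation}\label{eq:pair}
\begin{gathered}
|x-y|<\Lambda r_k,\qquad\dist(x,F_\lambda)\le\Lambda r_k,\qquad\dist(y,F_\lambda)\le\Lambda r_k,\\
5\lambda r_k\le u(y)-u(x)\le10\lambda r_k.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We assume that $2^m\ge8\Lambda$ and write $\delta_k=\lambda r_k$.

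\emph{Step 1: the test functions.} For each $j$, take a smooth nonnegative partition of unity $(\varphi_Q)_{Q\in\cQ_j}$ on $\R^n$ with $\supp\varphi_Q\subset2Q$ and $|\nabla\varphi_Q|\le C/r_j$. For $t\in\R$ let
\[
\alpha_{j,t}=\sum_{Q\in\cQ_j,\ c_Q\le t}\varphi_Q,\qquad
\Theta_{k,t}=\frac1m\sum_{i=m+1}^{2m}(\alpha_{k-i,t}-\alpha_{k+i,t}).
\]
Note that $|\Theta_{k,t}|\le1$. Call the numbers $c_Q$ with $Q\in\cQ_j$ and $x\in2Q$ the \emph{$j$-medians at $x$}. Say that a family of numbers \emph{straddles} $t$ if it has one member $\le t$ and another $>t$. The definitions give two facts.
\begin{enumerate}
\item[(a)] If $\nabla\alpha_{j,t}(x)\ne0$, then the $j$-medians at $x$ straddle $t$.
\item[(b)] If $\Theta_{k,t}(x)\ne0$, then the $j$-medians at $x$ with $|j-k|\le2m$, taken together, straddle $t$.
\end{enumerate}

Fix a smooth even function $\beta\colon\R\to[0,1]$ that equals $1$ on $[2,8]$ and is supported in $\{1<|s|<9\}$. Let $\zeta_k=\min\{1,(2-\dist(\cdot,F_\lambda)/(\Lambda r_k))_+\}$. For $0\le k\le J$ and $t\in\delta_k\Z$, define
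\[
w_{k,t}=\zeta_k\,\Theta_{k,t}\,\beta\Big(\frac{u-t}{\delta_k}\Big).
\]
These functions are bounded and belong to $W^{1,p}_{\rm loc}(\Omega)$. We claim that
\begin{equation}\label{eq:energy}
\lambda^p\sum_{k=0}^J\ \sum_{t\in\delta_k\Z}r_k^p\,\|w_{k,t}\|_{1,p}^p\le\Big(Cm^{1-p}+\frac{C_m}N\Big)\Sigma+C_{m,N}.
\end{equation}

\emph{Step 2: proof of \eqref{eq:energy}.} For given $x$ and $k$, only the values of $t$ with
\begin{equation}\label{eq:t}
\delta_k<|u(x)-t|<9\delta_k
\end{equation}
contribute, and there are at most $18$ of them. If $w_{k,t}(x)\ne0$, then (b) and \eqref{eq:t} imply that $H_j(x)>\delta_k$ for some $j$ with $|j-k|\le2m$. By \eqref{eq:single} and the convergence of $\sum_{k\ge0}r_k^p$, the $L^p$-norms of the functions $w_{k,t}$ contribute at most $C_m$ to \eqref{eq:energy}.

The gradient of $w_{k,t}$ has three terms. The term containing $\nabla\zeta_k$ contributes at most $C\lambda^p\mu(F_\lambda^c)$, by \eqref{eq:layer}. This is bounded by \eqref{eq:F}.

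Consider the term containing $\nabla\Theta_{k,t}$. Suppose that $\zeta_k(x)\ne0$, that \eqref{eq:t} holds, and that $\nabla\alpha_{k+i,t}(x)\ne0$, where $|i|\le2m$. By (a), we have $H_{k+i}(x)>\delta_k=2^i\lambda r_{k+i}$. Since $F_\lambda\subset G_{2^i\lambda}$ and $2\Lambda r_k\le2^{3m}r_{k+i}$, it follows that $x\in S_{k+i}(2^i\lambda,3m)$. Thus $r_k$ times this term is at most
\[
\frac Cm\sum_{|i|\le2m}2^i\,\mathbf 1_{S_{k+i}(2^i\lambda,3m)}
\]
in absolute value. By \eqref{eq:geom} and \eqref{eq:shift}, its contribution is at most
\[
\frac C{m^p}\sum_{|i|\le2m}(2^i\lambda)^p\sum_{k=0}^J\mu(S_{k+i}(2^i\lambda,3m))\le Cm^{1-p}(\Sigma+C_m).
\]

The term containing $\nabla u$ contributes at most $C\int\#\cK(x)\,|\nabla u(x)|^p\,d\mu(x)$. Here $\cK(x)$ is the set of $k\in[0,J]$ such that $\zeta_k(x)\ne0$ and $\Theta_{k,t}(x)\ne0$ for some $t$ satisfying \eqref{eq:t}. To prove \eqref{eq:energy}, it remains to show that $\#\cK(x)\le C_{m,N}$.

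Suppose that $\cK(x)\ne\emptyset$. Let $k^*=\max\cK(x)$, and pick $z\in F_\lambda$ with $|z-x|\le2\Lambda r_{k^*}$. If $j\le k^*-m$, then $|z-x|\le r_j/4$, so a central jump of $x$ at scale $j$ is a jump of $z$. Hence $x$ has central jumps at no more than $N+3m$ scales in $[-2m,k^*+2m]$.

Now let $k,k'\in\cK(x)$ with $k'\ge k+5$, and let $t,t'$ be the corresponding levels. Suppose that $x$ has no central jump at any scale in $[k-2m,k'+2m]$. Then all $j$-medians at $x$, for $j$ in this range, lie in a closed interval of length
\[
\sum_{j\ge k-2m}2\lambda'r_j=\delta_k/4.
\]
By (b), this interval contains both $t$ and $t'$. Then \eqref{eq:t} gives
\[
\delta_k<|u(x)-t|\le|u(x)-t'|+\frac{\delta_k}4<\frac{9\delta_k}{32}+\frac{\delta_k}4,
\]
which is false. Thus, if $k_1<k_2<\cdots$ lists every fifth element of $\cK(x)$, each interval $[k_i-2m,k_{i+1}+2m]$ contains the scale of a central jump. A given scale lies in at most $4m+2$ of these intervals. Therefore $\#\cK(x)\le Cm(N+3m)$, and \eqref{eq:energy} follows.

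\emph{Step 3: the exceptional sets.} Apply Lemma \ref{lem:W} to each $w_{k,t}$ with $r=\Lambda r_k$ and $\delta=1/2$. Let $E_k(\lambda)$ be the union over $t\in\delta_k\Z$ of the resulting sets, together with the sets $S_{k+i}(2^i\lambda,3m)$ for $m<i\le2m$. By \eqref{eq:shift}, the measures of the latter sets, summed over $i$ and $k$, total at most $C2^{-mp}\lambda^{-p}(\Sigma+C_m)$. With \eqref{eq:energy}, this proves the required bound.

Suppose that $x,y\in\Omega\setminus E_k(\lambda)$ satisfy \eqref{eq:pair}. Choose $t\in\delta_k\Z$ with $u(x)+2\delta_k\le t<u(x)+3\delta_k$. Then $2\delta_k<u(y)-t\le8\delta_k$, and so $w_{k,t}=\Theta_{k,t}$ at both points. Let $m<i\le2m$. Both points lie within $2^{3m}r_{k+i}$ of $G_{2^i\lambda}$, but neither lies in $S_{k+i}(2^i\lambda,3m)$. Hence $H_{k+i}\le\delta_k$ at both, which implies that
\[
\alpha_{k+i,t}(x)=1\qquad\text{and}\qquad\alpha_{k+i,t}(y)=0.
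\]
On the other hand, $|\alpha_{k-i,t}(x)-\alpha_{k-i,t}(y)|\le C(n)2^{-m}\le1/2$ for large $m$. Thus $w_{k,t}(y)-w_{k,t}(x)\ge1/2$, contrary to the choice of $E_k(\lambda)$.
\end{proof}

Let us call a function \emph{$\lambda$-tame} on a set if its restriction to that set is $\lambda$-Lipschitz and is bounded by $\lambda$ in absolute value.

\begin{lemma}\label{lem:weak}
For every $u\in W^{1,p}(\Omega)$ and $\lambda>0$ there is $E\subset\Omega$ with $\mu(E)\le C\lambda^{-p}\|u\|_{1,p}^p$ such that $u$ is $\lambda$-tame on $\Omega\setminus E$.
\end{lemma}

\begin{proof}
We may assume that $\|u\|_{1,p}=1$. Given $\lambda$, let $F=F_{\lambda/5}$ and $E_k=\bigcup_{i\ge0}E_k(2^i\lambda/5)$ for $0\le k\le J$. Suppose that $Q\in\cQ_k$ and that $3Q$ contains a point within distance $r_k$ of $F$. Then all of $4Q$ lies within distance $\Lambda r_k$ of $F$, and $F\subset F_{2^i\lambda/5}$ for every $i\ge0$. Lemma \ref{lem:near} therefore gives $|u(x)-u(y)|<\lambda r_k$ for all $x,y\in(4Q\cap\Omega)\setminus E_k$. By \eqref{eq:median},
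\[
\mu(\{x\in S_k(\lambda,0):\dist(x,F)\le r_k\})\le C\mu(E_k).
\]
Sum over $k$ and use the bound of Lemma \ref{lem:near} at the levels $2^i\lambda/5$, which gives a geometric series in $i$. For the rest of $S_k(\lambda,0)$ use Lemma \ref{lem:far} and \eqref{eq:F}. Taking the supremum over $\lambda$, we obtain
\[
\Sigma\le\Big(Cm^{1-p}+\frac{C_m}N\Big)\Sigma+C_{m,N}.
\]
Since $p>1$, we can choose first $m$ and then $N$ so that the bracket is at most $1/2$. As $\Sigma$ is finite, we get $\Sigma\le C$, independently of $J$.

Consequently, the set
\[
E=(\Omega\setminus G_\lambda)\cup\{|u|>\lambda\}\cup\bigcup_{k\ge0}S_k(\lambda,0)
\]
has measure at most $C\lambda^{-p}$, and $H_k\le\lambda r_k$ on $\Omega\setminus E$ for all $k\ge0$. Let $x,y\in\Omega\setminus E$. If $r_{k+1}\le|x-y|<r_k$ for some $k\ge0$, then both points lie in $3Q$ for some $Q\in\cQ_k$. Hence $|u(x)-u(y)|\le2\lambda r_k\le4\lambda|x-y|$. If $|x-y|\ge1$, then $|u(x)-u(y)|\le2\lambda\le2\lambda|x-y|$. It remains to replace $\lambda$ by $\lambda/4$.
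\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i). By the open mapping theorem, every $u\in W^{1,p}(\Omega)$ satisfies \eqref{eq:haj} with $\|g\|_{L^p}\le C_\Omega\|u\|_{1,p}$. For $Q\in\cQ_k$ with $\mu(3Q)>0$, Jensen's inequality gives
\[
\inf_c\int_{3Q}|u-c|^p\,d\mu\le\frac1{\mu(3Q)}\int_{3Q}\int_{3Q}|u(x)-u(y)|^p\,d\mu\,d\mu\le C(n,p)\,r_k^p\int_{3Q}g^p\,d\mu.
\]
Summing over $Q$ proves (iii).

Assume (iii). Given $0<r\le1$, choose $k\ge0$ with $r\le r_k<2r$. For each $Q\in\cQ_k$, discard whichever of $A_0\cap3Q$ and $A_1\cap3Q$ has smaller measure. The remaining parts of $A_0$ and $A_1$ are at distance at least $r_k$. If $v$ is admissible for the capacity, then the set discarded for $Q$ has measure at most $2^p\inf_c\int_{3Q}|v-c|^p\,d\mu$. This proves (ii) with $K=4^pK'$.

Finally assume (ii), and let $\|u\|_{1,p}=1$. For $j\in\Z$ put
\[
b_j=\inf\{2^{jp}\mu(E):\ u\text{ is $2^j$-tame on }\Omega\setminus E\}.
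\]
By Lemma \ref{lem:weak}, $b_j\le C$. Choose admissible sets $E_j'\subset\Omega$ with $2^{jp}\mu(E_j')\le b_j+2^{-|j|}$. Let $E_j=\bigcup_{i\ge j}E_i'$ and $a_j=2^{jp}\mu(E_j)$. The sets $E_j$ decrease, and $a_j\le\sum_{i\ge j}2^{(j-i)p}(b_i+2^{-|i|})$. Hence
\begin{equation}\label{eq:ab}
a_j\le C\qquad\text{and}\qquad\sum_{|j|\le J}a_j\le C\sum_{|j|\le J}b_j+C\quad\text{for all }J.
\end{equation}

By McShane's extension and a truncation, there is a function $u_j$ that is $2^j$-tame on $\R^n$ and equals $u$ on $\Omega\setminus E_j$. Write $Dv=(v,\nabla v)$. Almost everywhere, $Du_j=Du$ on $\Omega\setminus E_j$ and $|Du_j|\le2^{j+1}$ on $E_j$. In particular, $u_j\in W^{1,p}(\Omega)$. For an integer $m\ge1$, define
\[
w_j=\frac1m\sum_{i=m+1}^{2m}(u_{j+i}-u_{j-i}).
\]
Then
\[
|Dw_j|\le|Du|\,\mathbf 1_{E_{j-2m}\setminus E_{j+2m}}+\frac2m\sum_{|i-j|\le2m}2^i\mathbf 1_{E_i}\qquad\text{a.e.\ in }\Omega.
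\]
On $\Omega\setminus E_{j+m}$ we have $u-w_j=\frac1m\sum_{i=m+1}^{2m}u_{j-i}$, and this function is $2^{j-1}$-tame. Applying Lemma \ref{lem:weak} to $w_j$ with $\lambda=2^{j-1}$, and using \eqref{eq:geom}, we find that
\[
b_j\le2^{-mp}a_{j+m}+C\int_{E_{j-2m}\setminus E_{j+2m}}|Du|^p\,d\mu+\frac C{m^p}\sum_{|i-j|\le2m}a_i.
\]
Each point lies in at most $4m$ of the sets $E_{j-2m}\setminus E_{j+2m}$. Summing over $|j|\le J$ and using both parts of \eqref{eq:ab}, we obtain
\[
\sum_{|j|\le J}a_j\le Cm^{1-p}\sum_{|j|\le J}a_j+C_m.
\]
Choosing $m$ large and letting $J\to\infty$ gives $\sum_{j\in\Z}a_j\le C$.

Set $g(x)=\inf\{2^j:x\notin E_j\}$. This function is finite almost everywhere, and
\[
\int g^p\,d\mu\le\sum_j2^{jp}\mu(E_{j-1})\le C.
\]
If $2^j\ge\max\{g(x),g(y)\}$, then $x,y\notin E_j$. Hence $|u(x)-u(y)|\le\max\{g(x),g(y)\}\,|x-y|$ whenever $g(x)$ and $g(y)$ are finite. This proves \eqref{eq:haj} with $\|g\|_{L^p}\le C(n,p,K)$, and (i) follows.
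\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:PI}]
If $Q\in\cQ_k$ and $3Q$ meets $\Omega$, then $3Q$ lies in a ball of radius $3\sqrt n\,r_k$ centered in $\Omega$. When this radius is at most $1$, summing \eqref{eq:PI} over these balls gives (iii), since the dilated balls have bounded overlap. For the finitely many remaining $k$, take $c=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cusp}]
The $p$-Poincar\'e inequality holds on every bounded convex open set, with a constant that depends only on the dimension and $p$, multiplied by the $p$th power of the diameter. Applying it to intersections with cubes shows that convex sets satisfy (iii) with a common constant.

We now verify (iii) for $\Omega$, with constants depending on that of the sections. We may assume that $k\ge4$. Fix a dyadic interval $I_0$ of length $r_k$ for which $I=3I_0\cap(0,2)$ is nonempty. If $\sup I\le3/2$, let $I'=(\sup I,\sup I+r_k)$. Otherwise $I\subset(1,2)$, and we let $I'=I$. With $U=U_{\min\{1,\sup I\}}$, we have $I'\times U\subset\Omega$ and $U_t\subset U$ for $t\in I$.

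For $x\in U$, let $v(x)$ be the average of $u(\cdot,x)$ over $I'$. If $(t,x)\in\Omega$, $t\in I$ and $s\in I'$, then the segment from $(t,x)$ to $(s,x)$ lies in $\Omega$. Integrating along these segments, as in \cite{EKMZ}, gives
\[
\int_{\Omega\cap\{t\in I\}}|u(t,x)-v(x)|^p\,dx\,dt\le Cr_k^p\int_{\Omega\cap\{t\in I\cup I'\}}|\partial_tu|^p\,dx\,dt.
\]
Moreover, with $q$ ranging over the dyadic cubes in $\R^{n-1}$ of side length $r_k$,
\[
|I|\sum_q\inf_c\int_{3q\cap U}|v-c|^p\,dx\le Cr_k^p\,|I|\,\|v\|^p_{W^{1,p}(U)}\le Cr_k^p\,\|u\|^p_{W^{1,p}(I'\times U)}.
\]
Adding the two estimates and summing over $I_0$ proves (iii).
\end{proof}

\begin{remark}\label{rem:hom}
Let $\Omega$ be bounded and connected, and assume (iii). Averaging over the cubes in $\cQ_k$ approximates the embedding $W^{1,p}(\Omega)\subset L^p(\Omega)$ in norm by operators of finite rank. The embedding is therefore compact, and the Poincar\'e inequality holds on $\Omega$. Applying (iii) to $u$ minus its mean, we may replace $\|u\|_{1,p}$ by $\|\nabla u\|_{L^p}$. Thus, for bounded domains, (i) is also equivalent to the version of (ii) in which the capacity is $\inf_v\int_\Omega|\nabla v|^p\,dx$.
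\end{remark}

\begin{remark}\label{rem:two}
Let $n\ge2$, $s\ge1$ and $\Omega_+=\{(t,x):0<t<2,\ |x|<\min\{t^s,1\}\}$. Let $\Omega=\Omega_+\cup(-\Omega_+)$ consist of two cusps that touch at their tips. Then \eqref{eq:PI} fails for every $p$. Nevertheless, $W^{1,p}(\Omega)=M^{1,p}(\Omega)$ for $1<p<\infty$ exactly when $p<p_0=1+(n-1)s$.

Indeed, for $A_0=-\Omega_+$ and $A_1=\Omega_+\cap\{t<r/4\}$, the quantity $\sep_r(A_0,A_1)=|A_1|$ is comparable to $r^{p_0}$. The capacity stays bounded as $r\to0$, and a logarithmic cut-off shows that it tends to zero if $p=p_0$. So (ii) fails for $p\ge p_0$. If $p<p_0$, then the weighted Hardy inequality along the curves $t\mapsto(t,t^sx)$, $|x|<1$, gives $\int_\Omega|u|^p|t|^{-p}\le C\|u\|_{1,p}^p$. With $c=0$, this controls the terms in (iii) for which $3Q$ meets both cusps. The other terms are controlled by Corollary \ref{cor:cusp}.
\end{remark}

\end{document}
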